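\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\MeV}{\,\mathrm{MeV}}
\newcommand{\s}{\,\mathrm{s}}
\newcommand{\YP}{Y_\mathrm{P}}
\newcommand{\Ye}{Y_\mathrm{eff}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}

\title{Nucleosynthesis Bounds on Heavy Neutral Leptons\\ below the Pion Threshold and at Low Reheating Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The strongest limit from Big Bang Nucleosynthesis (BBN) on the lifetime of Heavy Neutral Leptons (HNLs) comes from the charged pions that they inject. It has been derived for HNLs that can decay into a charged pion, in a Universe that was once much hotter than their mass $m_N$. We show that both conditions can be relaxed. First, an HNL that mixes with electron neutrinos and is lighter than the pion turns into one by capturing a thermal electron or positron. For $130\leq m_N/\mathrm{MeV}\leq138$ this limits the lifetime to $0.024-0.028$ s, compared with about $0.05$ s from earlier work. Second, inverse decays create enough HNLs to overproduce helium even if the Universe never reached a temperature $m_N$. For electron or muon mixing and masses from 200 or 300 MeV, respectively, up to 500 MeV, a standard history below $m_N/5$ excludes lifetimes from $0.026-0.034$ s up to 10 s. A standard history below $m_N/10$ still excludes $0.086-3$ s. Both results follow from a closed-form lower bound on the helium excess. For thermal HNLs above threshold our method gives $0.016$ s, which does not improve on the latest numerical limit.
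\end{abstract}

\section{Introduction}

Heavy Neutral Leptons are gauge-singlet fermions that can account for neutrino masses and the baryon asymmetry, and they are a main target of the next intensity-frontier experiments~\cite{SHiP}. They take part in the weak interactions through the replacement
\begin{equation}
\nu_\alpha\to\nu_\alpha+\theta_\alpha N ,\qquad \alpha=e,\mu,\tau ,
\end{equation}
with small mixing angles $\theta_\alpha$. Laboratory searches bound these angles from above. BBN bounds them from below, because it limits the lifetime $\tau_N$.

Sabti, Magalich and Filimonova~\cite{SMF} followed the effect of thermally produced HNLs on the neutrino spectra and the expansion rate. They found $\tau_N\lesssim0.03-0.05$ s, with the weaker value for electron mixing. Related bounds below the pion mass appear in~\cite{MSMS}. Boyarsky et al.~\cite{BORS} included the neutron-proton conversions caused by charged pions~\cite{RS,PP} and reached $0.02$ s for $m_N>m_\pi+m_\ell$. HNLs too weakly coupled to thermalize were treated in~\cite{CZ}. The strongest limit known to us is $0.012-0.014$ s, obtained for muon mixing above threshold by Akita, Ovchynnikov and Syvolap~\cite{AOS} with the new helium measurement of~\cite{LBT4}.

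The pion bound has two recognized limitations. It is not applied below the decay threshold, and a low reheating temperature is regarded as a way to escape it~\cite{AOS,Gelmini}.

In this work we extend the bound in both directions. Below threshold we use the capture reaction $N+e^+\to\pi^+$. Its inverse is a known source of light sterile neutrinos~\cite{LB}, but to our knowledge the capture has not been used to constrain HNLs. At low reheating temperatures we use freeze-in through inverse decays~\cite{Hall}. The idea of deriving a bound from such a minimal population is taken from work on axions~\cite{LOR}. To treat both cases we turn the estimate of~\cite{BORS} for the end of pion-driven conversion into an inequality. All our numbers follow from closed formulas by substitution.

Section~\ref{sec:epoch} gives the pion sources and HNL abundances. Section~\ref{sec:method} derives two exclusion criteria, and Section~\ref{sec:results} applies them. We assess the bounds in Section~\ref{sec:disc} and conclude in Section~\ref{sec:concl}. The rates and abundances are derived in Appendices~\ref{app:rates}--\ref{app:weak}.

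\section{HNLs During the BBN Epoch}
\label{sec:epoch}

\subsection{Interactions with the Plasma}

As in~\cite{SMF}, we consider a Dirac HNL with four degrees of freedom that mixes with one flavour. Its width is
\begin{equation}
\label{eq:width}
\tau_N^{-1}=c_N\,|\theta_\alpha|^2\,\frac{G_\mathrm{F}^2m_N^5}{192\pi^3},
\end{equation}
where $c_N$ sums the open channels~\cite{Bondarenko}. For electron mixing $c_N=1.59$ below the $\pi^0$ mass. Let $n_N$ count both $N$ and $\overline N$. We define the pion yield $B$ by writing the production rate of pions of each charge, per unit volume, as
\begin{equation}
S=B\,n_N/\tau_N .
\end{equation}

\paragraph{Above threshold.} The decay $N\to\ell^-\pi^+$ and its conjugate contribute half their branching ratio to $B$. With the decays through $\rho$ and $\eta$ included, the widths of~\cite{Bondarenko} give
\begin{equation}
\label{eq:B}
B\geq0.2
\end{equation}
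for electron mixing between 160 MeV and 1 GeV, and for muon mixing between 300 MeV and 1 GeV.

\paragraph{Below threshold.} For $m_N<m_\pi-m_e$ the decay is closed, but the reactions
\begin{equation}
N+e^+\to\pi^+,\qquad \overline N+e^-\to\pi^-
\end{equation}
are open for leptons of energy $E=(m_\pi^2-m_N^2-m_e^2)/2m_N$ in the HNL frame. With $p=\sqrt{E^2-m_e^2}$, Appendix~\ref{app:rates} gives
\begin{equation}
\label{eq:Bcap}
B(T)\geq\frac{24\pi^2f_\pi^2|V_{ud}|^2}{c_Nm_N^4}\,\frac{Ep}{e^{E/T}+1},
\qquad 24\pi^2f_\pi^2|V_{ud}|^2=3.81\times10^6\MeV^2 .
\end{equation}
The mixing angle cancels in this ratio of rates.

\subsection{Influence of HNLs on BBN}

Charged pions convert nucleons through $\pi^-p\to n\,\pi^0/\gamma$ and $\pi^+n\to p\,\pi^0/\gamma$. The two cross sections are similar, so pions push the neutron fraction $X$ towards $1/2$, above its value in standard BBN (SBBN). Once the pions are gone, the weak reactions erase only part of the excess. The rest raises the helium abundance $\YP$.

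The effect needs only about one pion per nucleon, and there are only $8.7\times10^{-11}$ nucleons per unit of entropy. A very small yield, or a very small HNL population, is therefore enough.

\subsection{Relevant Domain of Parameter Space}

At the times of interest we write
\begin{equation}
n_N/s\geq \Ye\,e^{-t/\tau_N},\qquad t=0.738\s\,(\mathrm{MeV}/T)^2,\qquad s=4.716\,T^3 ,
\end{equation}
with $s$ the entropy density. Appendix~\ref{app:abund} derives $\Ye$ in two situations. In these formulas $m_N$ is in MeV and times are in seconds.

\begin{enumerate}
\item[A.] \textbf{Thermal HNLs.} If $n_N/s\geq Y_1$ before the decays set in, then
\begin{equation}
\label{eq:Ytherm}
\Ye=\frac{e^{-t_c/\tau_N}}{Y_1^{-1}+1.83\,m_N\sqrt{\tau_N}} .
\end{equation}
The denominator accounts for the entropy released by the decays, and $t_c$ for HNLs lost in collisions. For electron mixing and $120\leq m_N\leq138$,
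\begin{equation}
\label{eq:tc}
Y_1=0.009,\qquad t_c=\frac{738}{c_Nm_N^2}+\frac{1.41\times10^7}{c_Nm_N^4}.
\end{equation}

\item[B.] \textbf{Low reheating temperature.} Suppose only that the Universe has a standard thermal history below a temperature $T_0\leq\min(m_N/5,\,100\MeV)$. It may contain no HNLs at $T_0$. For the masses covered by Eq.~\eqref{eq:B}, inverse decays guarantee
\begin{equation}
\label{eq:Yfi}
\Ye=\frac{0.0146}{m_N^2\,\tau_N}\,(x_0+1)\,x_0^2K_2(x_0),\qquad x_0=\frac{m_N}{T_0},
\end{equation}
where $K_2$ is a modified Bessel function.
\end{enumerate}

\section{Methodology}
\label{sec:method}

We work with the usual rate equations for the pion effect~\cite{BORS,Akita,Jung}, under the following assumptions.

\begin{itemize}
\item There is no large lepton asymmetry, so $\pi^+$ and $\pi^-$ are produced equally.

\item Pions stop before they decay. Their conversion cross sections, multiplied by velocity, are $\sigma_{np}\equiv\sigma=4.0\,\mathrm{GeV}^{-2}$ and $\sigma_{pn}=3.68\,F_c\,\mathrm{GeV}^{-2}$~\cite{PP,Akita}. The Coulomb factor $F_c$ exceeds $1.13$ below 2 MeV, so $\sigma_{pn}>\sigma$. Pion-pion annihilation is negligible at the densities we use. Kaons, produced at the percent level at most, are omitted.

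\item For $t>0.2$ s the expansion rate and weak rates are those of SBBN. This is an excellent approximation for the population~\eqref{eq:Yfi}, which has $\Ye\lesssim10^{-5}$. For thermal HNLs it omits neutrino distortions and dilution. Their net effect raises $\YP$ for all masses, lifetimes and mixings studied in~\cite{SMF}, and it adds to the pion effect in~\cite{AOS}. We rely on this sign.

\item The neutrons present at $t_\mathrm{nuc}\leq300$ s end up in helium, $\YP=2X(t_\mathrm{nuc})$. We take $\tau_N\leq10$ s, so that the HNLs have disappeared by then.
\end{itemize}

\subsection{System of Equations}

The neutron fraction obeys
\begin{equation}
\dot X=-\Lambda\,(X-X_\mathrm{eq})+F(X),
\end{equation}
where $\Lambda$ is the sum of the weak rates in both directions and $X_\mathrm{eq}$ is their fixed point. The pion densities follow from balancing production against decay and absorption. With $\tau_\pi$ the pion lifetime and $n_B$ the baryon density,
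\begin{equation}
F(X)=\frac{S\tau_\pi\sigma_{pn}(1-X)}{1+n_B\tau_\pi\sigma_{pn}(1-X)}-\frac{S\tau_\pi\sigma X}{1+n_B\tau_\pi\sigma X}.
\end{equation}
The first term decreases if $\sigma_{pn}$ is replaced by $\sigma$. Put $\kappa=n_B\sigma\tau_\pi$. For $X\leq1/2$ we then have
\begin{equation}
\label{eq:drift}
F\geq\frac{S\sigma\tau_\pi(1-2X)}{[1+\kappa(1-X)][1+\kappa X]}\geq\lambda\left(\tfrac12-X\right)
\quad\text{for any}\quad
0\leq\lambda\leq\frac{2\sigma\tau_\pi S}{(1+\kappa/2)^2}.
\end{equation}
Numerically $\sigma\tau_\pi=1.582\times10^8\MeV^{-3}$ and $\kappa=0.065\,(T/\mathrm{MeV})^3$.

Let $X_\mathrm{SM}$ be the SBBN solution, and let $X\geq X_\mathrm{SM}$ at some time $t_a>0.2$ s. Consider the solution of
\[
\dot\delta=-(\Lambda+\lambda)\,\delta+\lambda\left(\tfrac12-X_\mathrm{SM}\right),\qquad\delta(t_a)=0 .
\]
It keeps $X_\mathrm{SM}+\delta$ below $1/2$, where Eq.~\eqref{eq:drift} applies. By the comparison principle, $X\geq X_\mathrm{SM}+\delta$. Solving the linear equation gives
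\begin{equation}
\label{eq:master}
\Delta\YP\geq\int_{t_a}^{t_\mathrm{nuc}}\dd t\;\lambda\,e^{-\cN(t)}\,G(t),
\end{equation}
where
\begin{equation}
\cN(t)=\int_t^\infty\lambda\,\dd t',\qquad
G(t)=\left(1-2X_\mathrm{SM}\right)\exp\Big(-\int_t^{t_\mathrm{nuc}}\Lambda\,\dd t'\Big).
\end{equation}
Here $\lambda e^{-\cN}$ is the distribution of the time at which a nucleon last meets a pion. The increasing function $G$ is the helium excess left by an encounter at that time.

The function $G$ involves only SBBN. Let $y=Q/T$ with $Q=m_n-m_p$, so that $t=0.4413\,y^2$ s. Appendix~\ref{app:weak} shows that
\begin{align}
G\geq\widehat G&=1.421\left(\tfrac12-\overline X\right)e^{-W},\label{eq:Ghat}\\
W&=0.1236\left[\frac{7.777\,(1+e^{-y})}{y^3}+\frac{5.682+1.803\,e^{-y}}{y^2}+\frac{1.803}{y}\right],\label{eq:W}
\end{align}
where $\overline X$ is the upper bound on $X_\mathrm{SM}$ in Eq.~\eqref{eq:Xbar}.

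\subsection{Cosmological Data}

The LBT measurement is $\YP=0.2458\pm0.0013$~\cite{LBT4}, and SBBN predicts $0.2467\pm0.0002$~\cite{LBT5}. The $2\sigma$ upper edge of the measurement allows an excess
\begin{equation}
\Delta\YP\leq\Delta_\mathrm{max}=0.0017 .
\end{equation}
This is slightly more generous than the $0.0013$ used in~\cite{AOS}. To separate new physics from new data, we also use the allowances $0.0062$ (2.5\%) of~\cite{SMF} and $0.0107$ (4.35\%) of~\cite{BORS}.

We define $t_*$ by $\widehat G(t_*)=\Delta_\mathrm{max}$, and set $k=\dd\ln\widehat G/\dd\ln t$ at $t_*$ and $t_a=t_*(1-1/k)$. The corresponding temperatures are $T_*$ and $T_a$. Table~\ref{tab:const} lists these quantities, together with
\begin{equation}
A_*=e^{\gamma_\mathrm{E}}\,\frac{2\sigma\tau_\pi\,s(T_*)}{[1+\kappa(T_a)/2]^2},
\end{equation}
where $\gamma_\mathrm{E}$ is Euler's constant.

\begin{table}[h]
\centering
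\begin{tabular}{c|cccccccc}
\hline\hline
$\Delta_\mathrm{max}$ & $y_*$ & $W$ & $\overline X$ & $T_*$ [MeV] & $t_*$ [s] & $k$ & $T_a$ [MeV] & $A_*$\\
\hline
0.0017 & 0.758 & 4.94 & 0.332 & 1.706 & 0.2536 & 7.2 & 1.84 & $9.1\times10^9$\\
0.0062 & 0.840 & 3.72 & 0.321 & 1.540 & 0.3114 & 5.4 & 1.71 & $7.2\times10^9$\\
0.0107 & 0.887 & 3.21 & 0.315 & 1.458 & 0.3472 & 4.6 & 1.65 & $6.3\times10^9$\\
\hline\hline
\end{tabular}
\caption{Constants entering the exclusion criteria. The first row is our baseline.}
\label{tab:const}
\end{table}

\subsection{Exclusion Criteria}

\paragraph{Short lifetimes.} An HNL with $\tau_N\leq0.1$ s is excluded if
\begin{equation}
\label{eq:crit1}
\boxed{\;\frac{t_*}{\tau_N}\leq\ln\frac{A_*\,\Ye\,B(T_*)}{1+\nu\,\tau_N/t_*}\;}
\end{equation}
For decays $\nu=3/2$. For capture $\nu=3/2+E/2T_*$, and the Fermi factor in Eq.~\eqref{eq:Bcap} is replaced by $e^{-E/T}/(1+e^{-E/T_a})$, which is smaller for $T<T_a$. The derivation has three steps.

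\emph{1. Choice of $\lambda$.} For $t\geq t_a$, Eq.~\eqref{eq:drift} allows
\[
\lambda=\frac{2\sigma\tau_\pi\,s\,B\,\Ye\,e^{-t/\tau_N}}{\tau_N[1+\kappa(T_a)/2]^2}\;\propto\; t^{-3/2}B\,e^{-t/\tau_N}.
\]
We extend this formula to all $t>0$. Since $B$ is constant or of the form $e^{-\mathrm{const}\sqrt t}$, the function $\ln\lambda$ is convex. It lies above its tangent at $t_*$, and hence
\[
\cN(t_*)\geq\frac{\lambda(t_*)\,\tau_N}{1+\nu\tau_N/t_*}.
\]
Condition~\eqref{eq:crit1} therefore implies $\cN(t_*)\geq e^{-\gamma_\mathrm{E}}$. We scale $\lambda$ down until equality holds.

\emph{2. Mean time of the last encounter.} Because $\cN(0)=\infty$, $\lambda e^{-\cN}$ is a probability density in $t$. Under it $\cN$ is exponentially distributed, so $\langle\ln\cN\rangle=-\gamma_\mathrm{E}$. The function $\cN(t)=\int_0^\infty\lambda(t+u)\,\dd u$ is a sum of log-convex functions and is thus log-convex. Jensen's inequality gives
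\[
\ln\cN(\langle t\rangle)\leq\langle\ln\cN\rangle=\ln\cN(t_*).
\]
As $\cN$ is decreasing, $\langle t\rangle\geq t_*$.

\emph{3. Helium excess.} Let $\ell(t)=\Delta_\mathrm{max}[1+k(t-t_*)/t_*]$ be the tangent to $\widehat G$ at $t_*$. It is negative for $t<t_a$. The function $\widehat G$ is convex from $t_a$ up to $y=1$, where it equals $0.0273$ (Appendix~\ref{app:weak}), and $G$ increases afterwards. Define $t_b$ by $\ell(t_b)=0.0273$. Then $G\geq\min[\ell(t),\ell(t_b)]$ for $t\geq t_a$, and Eq.~\eqref{eq:master} yields
\begin{equation}
\Delta\YP\geq\ell(\langle t\rangle)-\dot\ell\int_{t_b}^\infty\cN\,\dd t
\geq\Delta_\mathrm{max}\left[1-e^{-\gamma_\mathrm{E}}\,\frac{k\tau_N}{t_*}\,e^{-(t_b-t_*)/\tau_N}\right].
\end{equation}
For the baseline $t_b=0.78$ s, and the correction in brackets is below 1\% for $\tau_N\leq0.1$ s. It is equally small for the lifetimes at which we use the other two rows. It would shift $t_*$ by at most $0.2\%$, and we drop it.

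\paragraph{Long lifetimes.} For constant $B$ and the baseline data, an HNL is also excluded if
\begin{equation}
\label{eq:crit2}
\boxed{\;\Ye\,B\left(e^{-0.44\s/\tau_N}-e^{-1.76\s/\tau_N}\right)\geq2.6\times10^{-11}\;}
\end{equation}
To see this, keep $\lambda$ only for $1\leq y\leq2$, that is, between $0.44$ s and $1.76$ s. The function $2\sigma\tau_\pi s\,\widehat G/(1+\kappa/2)^2$ is concave on a log-log scale there. It equals $7.7\times10^7$ and $7.2\times10^7$ at the two ends, so it exceeds $7\times10^7$ throughout. Condition~\eqref{eq:crit2} then gives $\int\lambda\widehat G\,\dd t\geq0.00182$, and we scale $\lambda$ down to equality. Since $\widehat G\geq0.0273$, we have $\cN\leq0.067$. Equation~\eqref{eq:master} gives $\Delta\YP\geq0.00182\,e^{-0.067}=0.0017$.

\section{Results}
\label{sec:results}

\subsection{Bounds below the Pion Threshold}

We insert Eqs.~\eqref{eq:Bcap}, \eqref{eq:Ytherm} and~\eqref{eq:tc} into the criterion~\eqref{eq:crit1}. As an example, take $m_N=135$ MeV and $\tau_N=0.024$ s. Then $B=9.4\times10^{-3}$, $\nu=2.86$ and $t_c=0.052$ s, and
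\[
\frac{t_*+t_c}{\tau_N}=12.7\;<\;\ln\frac{9.1\times10^9\times9.4\times10^{-3}}{(111+38)\times1.27}=13.0 .
\]
This point is therefore excluded. Table~\ref{tab:cap} gives the bound as a function of mass. The criterion holds from the quoted lifetime up to $0.1$ s, and longer lifetimes are already excluded by~\cite{SMF}.

\begin{table}[h]
\centering
\begin{tabular}{c|cccc|cc|c}
\hline\hline
$m_N$ & $E$ & $c_N$ & $B(T_*)$ & $t_c$ & \multicolumn{2}{c|}{Upper limit on $\tau_N$ [s]} & Lower limit\\
{[MeV]} & [MeV] & & & [s] & baseline & data of~\cite{SMF} & on $|\theta_e|^2$\\
\hline
120 & 21.2 & 1.59 & $2.1\times10^{-5}$ & 0.075 & 0.054 & -- & $1.3\times10^{-5}$\\
125 & 15.4 & 1.59 & $2.8\times10^{-4}$ & 0.066 & 0.036 & 0.049 & $1.6\times10^{-5}$\\
130 & 9.92 & 1.59 & $2.4\times10^{-3}$ & 0.059 & 0.028 & 0.035 & $1.7\times10^{-5}$\\
135 & 4.65 & 1.59 & $9.4\times10^{-3}$ & 0.052 & 0.024 & 0.030 & $1.6\times10^{-5}$\\
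138 & 1.58 & 1.69 & $4.1\times10^{-3}$ & 0.046 & 0.025 & 0.031 & $1.3\times10^{-5}$\\
\hline\hline
\end{tabular}
\caption{Bounds from capture on thermal HNLs with electron mixing. Lifetimes are rounded up. The yield and the mixing angle refer to the baseline data and a Dirac HNL.}
\label{tab:cap}
\end{table}

The yield peaks where $E$ is about twice the temperature. It is limited by phase space closer to the pion mass and by the Boltzmann factor at lower masses. Between 130 and 138 MeV the bound is about twice as strong as the $0.05$ s found for electron mixing in~\cite{SMF}. A factor $1.4-1.7$ of this gain remains when the helium data of that work are used.

\subsection{Bounds at Low Reheating Temperatures}

We now insert $B=0.2$ and Eq.~\eqref{eq:Yfi} into both criteria. Each left-hand side of the equivalent conditions on $\Ye B$ has a single maximum in $\tau_N$, so each criterion excludes an interval. Where both intervals exist they overlap at $0.1$ s. Table~\ref{tab:rh} shows their union.

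\begin{table}[h]
\centering
\begin{tabular}{c|cc|cc}
\hline\hline
$m_N$ [MeV] & $T_0$ [MeV] & Excluded $\tau_N$ [s] & $T_0$ [MeV] & Excluded $\tau_N$ [s]\\
\hline
200 & 40 & $0.026-10$ & 20 & $0.046-8$\\
300 & 60 & $0.029-10$ & 30 & $0.056-5.5$\\
400 & 80 & $0.031-10$ & 40 & $0.069-4$\\
500 & 100 & $0.034-10$ & 50 & $0.086-3.1$\\
700 & 100 & $0.049-7$ & 70 & $0.12-2$\\
1000 & 100 & $0.16-1.2$ & -- & --\\
\hline\hline
\end{tabular}
\caption{Lifetimes excluded whenever the thermal history is standard below $T_0$. The first row applies to electron mixing, the others to electron or muon mixing. The value 10 s is the limit of our treatment.}
\label{tab:rh}
\end{table}

Up to 700 MeV, the limit of $0.03-0.05$ s in~\cite{SMF} thus survives with $T_0\leq100$ MeV. That work assumes equilibration at temperatures above 5 GeV. The exclusion from Eq.~\eqref{eq:crit2} disappears at $T_0\approx m_N/15$ for $m_N=200$ MeV, and at $T_0\approx m_N/11$ for $m_N=1$ GeV.

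As an example in terms of mixing angles, take a 500 MeV HNL with muon mixing, for which $c_N\approx11$. If $T_0\geq50$ MeV, the range
\begin{equation}
3\times10^{-11}<|\theta_\mu|^2<9\times10^{-10}
\end{equation}
is excluded. It contains the seesaw value $|\theta|^2\approx10^{-10}$.

\section{Discussion}
\label{sec:disc}

\subsection{Robustness of the Bounds}

The inequalities of Section~\ref{sec:method} hold within the stated rate equations. Their inputs carry ordinary modelling uncertainties, to which the short-lifetime limits respond weakly.

\paragraph{Abundance and pion yield.} Halving $\Ye B$ weakens the limits below $0.035$ s by about $6-12\%$. The limits above $0.05$ s and the upper ends of the intervals are more sensitive, because there the logarithm is small.

\paragraph{Nucleon rates.} A relative error $\epsilon$ in $G$ or $\Delta_\mathrm{max}$ shifts $t_*$ by about $\epsilon/7$. If pions drove $X$ to $0.47$ instead of $0.5$, $t_*$ would grow by 3\%.

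\paragraph{Check against numerical work.} For a thermal 400 MeV HNL we may use $Y_1=0.007$~\cite{BORS}, $t_c\approx0$ and $B=0.2$. With the helium allowance of~\cite{BORS}, Eq.~\eqref{eq:crit1} gives $0.023$ s. Their numerical solution gives $0.019-0.021$ s. Our result is slightly weaker, as it should be.

\subsection{Applicability of the Bounds}

Equation~\eqref{eq:Yfi} makes no assumption about the Universe before $T_0$. HNLs created earlier, for instance in inflaton decays, only add to the pion source if they are charge symmetric. The bounds do not cover the large lepton asymmetries of~\cite{AOS}. For a single Majorana HNL of the same lifetime, $Y_1$ and Eq.~\eqref{eq:Yfi} are halved. Other mixing patterns above threshold can be treated by inserting their yield $B$ in the criteria.

\subsection{Comparison with Previous Literature}

For thermal HNLs above threshold, our baseline gives $0.016$ s at 400 MeV. This is weaker than the $0.012-0.014$ s of~\cite{AOS}, which also includes neutrino distortions. We claim no improvement in that case.

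Below threshold, earlier analyses contain no pion-driven conversion. Our limit for $130-138$ MeV is stronger than that of~\cite{SMF}. It is also below the best value quoted in~\cite{MSMS}, about $0.03$ s, which refers to tau mixing. The neutrino effect will itself become more constraining with the LBT data. The electron-mixing fit of~\cite{SMF}, valid from 150 MeV upward, would give $0.027$ s. The two effects add, so including capture in a code such as~\cite{DSMC} should strengthen Table~\ref{tab:cap}. For pure electron mixing, laboratory searches combined with~\cite{SMF} already close this mass range, so the gain there concerns the cosmological limit itself.

We know of no earlier pion bound on HNLs for reheating temperatures below the HNL mass. Table~\ref{tab:rh} includes masses that laboratory searches have not closed, and it restricts the low-reheating escape discussed in~\cite{AOS,Gelmini}.

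\section{Conclusion}
\label{sec:concl}

We have derived a closed-form lower bound on the helium produced by pion injection, and used it to extend the BBN constraints on HNLs.
\begin{itemize}
\item HNLs with electron mixing produce charged pions below the decay threshold by capturing thermal electrons and positrons. For $130-138$ MeV their lifetime must be shorter than $0.024-0.028$ s.
\item The pion bound does not require HNLs to have been in equilibrium. For the electron and muon mixing cases considered up to 500 MeV, a standard history below $m_N/5$ excludes lifetimes from $0.026-0.034$ s up to 10 s.
\item If such an HNL were found with a lifetime between $0.086$ s and 3 s, and there is no large lepton asymmetry, the standard radiation era must have begun below $m_N/10$.
\end{itemize}

\appendix

\section{HNL Interaction Rates}
\label{app:rates}

\paragraph{Capture.} The amplitude for $N+e^+\to\pi^+$ is that of $\pi^+\to e^+N$ reversed. Averaging over the HNL spin and summing over that of the positron gives
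\begin{equation}
\overline{|\mathcal M|^2}=G_\mathrm{F}^2f_\pi^2|V_{ud}|^2|\theta_e|^2\left[m_\pi^2(m_N^2+m_e^2)-(m_N^2-m_e^2)^2\right],
\end{equation}
with $f_\pi=130.2$ MeV and $|V_{ud}|=0.9737$. Inserting $m_\pi^2=m_N^2+m_e^2+2m_NE$, the bracket becomes $2m_NE(m_N^2+m_e^2)+4m_N^2m_e^2\geq2m_N^3E$. Let $f(E)=1/(e^{E/T}+1)$. For an HNL at rest with four-momentum $P$,
\begin{align}
\Gamma_\mathrm{cap}&=\frac{\overline{|\mathcal M|^2}}{2m_N}\int\frac{\dd^3q\,f(q^0)}{(2\pi)^32q^0}\,2\pi\,\delta\big((P+q)^2-m_\pi^2\big)
=\frac{p\,f(E)}{8\pi m_N^2}\,\overline{|\mathcal M|^2}\nonumber\\
&\geq\frac{G_\mathrm{F}^2f_\pi^2|V_{ud}|^2|\theta_e|^2}{4\pi}\,m_NEp\,f(E).
\end{align}
Half of the HNLs make each pion charge, so $B=\Gamma_\mathrm{cap}\tau_N/2$. This is Eq.~\eqref{eq:Bcap}.

At $T_*$ the HNL velocity is about $0.05$. Averaging over directions can only increase the rate at leading order, because $f$ is convex, and time dilation is a per-mille effect. Below the $\pi^0$ mass, the reaction $N+\overline\nu_e\to\pi^0$ has the same form with $|V_{ud}|^2$ replaced by $1/2$.

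\paragraph{Scattering.} For massless leptons, the squared matrix elements for $N+2\to3+4$ tabulated in~\cite{SMF} add up, after exchanging final-state labels where needed, to
\begin{equation}
128\,c_\ell\,G_\mathrm{F}^2|\theta|^2\left[(p_1\!\cdot p_2)(p_3\!\cdot p_4)+2(p_1\!\cdot p_4)(p_2\!\cdot p_3)\right].
\end{equation}
Here $c_\ell=1.59$ without muons. We overestimate the rate by including muons as massless, which gives $c_\ell=2.71$. This margin also covers the small contribution of two-pion channels.

For an HNL at rest and a lepton of energy $q$, the angular average of the bracket is $m_N^2q\,(m_N+5q/3)$. Dropping final-state blocking,
\begin{equation}
\label{eq:sc}
\Gamma_\mathrm{sc}\tau_N\leq\frac{c_\ell}{c_N}\frac{192}{m_N^4}\int_0^\infty\dd q\,q^2\Big(m_N+\frac53q\Big)f(q)
=\frac{c_\ell}{c_N}\left[346\,\frac{T^3}{m_N^3}+1818\,\frac{T^4}{m_N^4}\right].
\end{equation}
For a moving HNL the first term is unchanged. The second is multiplied by $\gamma(1+v^2/3)$, whose thermal average is at most $1.72$ for $T\leq m_N/4$.

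\section{HNL Abundance}
\label{app:abund}

\paragraph{Initial value.} The abundance $Y=n_N/s$ obeys $\dot Y=-\Gamma\,(Y-Y_\mathrm{eq})$ with $\Gamma>0$. Once it has reached equilibrium, it cannot fall below the smallest value subsequently taken by $Y_\mathrm{eq}$, whatever the size of $\Gamma$.

At high temperature $Y_\mathrm{eq}=0.833/g_*\geq0.0096$, for $g_*\leq86.25$. In the mass range of Eq.~\eqref{eq:tc} it then rises through the QCD crossover and falls again. At $T_1=m_N/4$ it equals $0.462\times16\,K_2(4)/g_*$, which exceeds $0.009$ since $g_*<13.5$ there~\cite{Husdal}. We therefore start at $T_1$ with $Y_1=0.009$ and ignore all later production.

\paragraph{Dilution.} Below $T_1$ we treat the HNLs as non-relativistic matter that is converted into radiation at the rate $r/\tau_N$. Here $r\geq1$ includes collisions. The ratio $v=\rho_\mathrm{rad}/\rho_N$ and the clock $\hat t=1/2H$ obey
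\begin{equation}
\dot v=\frac{r}{\tau_N}(1+v)-Hv,\qquad \frac{\dd\hat t}{\dd t}=\frac{3+4v}{4(1+v)}\leq1 .
\end{equation}
Since $4(1+v)^2/(3+4v)\leq v+4/3$,
\begin{equation}
\frac{\dd v}{\dd\hat t}\leq\frac{r}{\tau_N}\Big(v+\frac43\Big)-\frac{v}{2\hat t}.
\end{equation}
Define $\zeta$ by $\dd\zeta=r\,\dd\hat t/\tau_N$, with $\zeta=\hat t/\tau_N$ at $T_1$. Then $\hat t\leq\tau_N\zeta$, and
\begin{equation}
\frac{\dd}{\dd\zeta}\Big(v\sqrt{\hat t}\,e^{-\zeta}\Big)\leq\frac43\sqrt{\tau_N\zeta}\,e^{-\zeta}
\quad\Longrightarrow\quad
v\sqrt{\hat t}\,e^{-\zeta}\leq v_1\sqrt{\hat t_1}+\frac{2\sqrt{\pi\tau_N}}{3}.
\end{equation}
Now $v=3T/(4m_NY)$. Moreover $T\sqrt{\hat t}\leq0.859\MeV\s^{1/2}$, with equality once the HNLs have decayed, when $\hat t$ is the time $t$ of the main text. This gives Eq.~\eqref{eq:Ytherm}, with $8\sqrt\pi/(9\times0.859)=1.83$ and $t_c=\int(r-1)\,\dd\hat t$.

\paragraph{Losses in collisions.} We evaluate $t_c$ with $|\dd\hat t|=1.476\,\dd T/T^3$, in units of MeV and seconds. The actual expansion is faster. Equation~\eqref{eq:sc} contributes
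\[
\frac{2.71}{c_N}\,\frac{1.476}{m_N^2}\left[\frac{346}{4}+\frac{1.72\times1818}{32}\right]=\frac{738}{c_Nm_N^2}.
\]
For capture we integrate over all temperatures and use $\int_0^\infty E^2f(E)\,\dd T/T^3=\pi^2/12$. The charged and neutral channels together give
\[
\frac{7.61\times10^6}{c_Nm_N^4}\times1.476\times\frac{\pi^2}{12}\times(1+0.527)=\frac{1.41\times10^7}{c_Nm_N^4}.
\]
We keep the neutral channel even where it is closed. The sum is Eq.~\eqref{eq:tc}.

\paragraph{Inverse decays.} Let $x=m_N/T$. By detailed balance, inverse decays create HNLs at the rate $2m_N^2TK_1(x)/(\pi^2\tau_N)$ per unit volume, times the statistical factors of the decay products.

For $T\leq m_N/5$ and the masses of Eq.~\eqref{eq:B}, these factors average to at least $0.6$. In the pion channels the single fermion has an energy above about $0.55\,T$. In the leptonic channels the blocking is offset by the crossed reactions of Eq.~\eqref{eq:sc}. Later losses in collisions, integrated from $m_N/5$ downward, have $t_c<0.0025$ s and remove less than 10\% of the HNLs for the lifetimes that we exclude. An overall factor $1/2$ covers both effects.

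Below 100 MeV we have $g_*\leq18$~\cite{Husdal}. Also $\dd t\geq x\,\dd x/H_m$, with $H_m=0.2066\sqrt{g_*}\,(m_N/\mathrm{MeV})^2\s^{-1}$. Hence
\begin{equation}
Y\,e^{t/\tau_N}\geq\frac12\,\frac{45}{\pi^4g_*}\,\frac{1}{\tau_NH_m}\int_{x_0}^\infty x^3K_1(x)\,\dd x\,\bigg|_{g_*=18}.
\end{equation}
Integrating by parts with $(x^2K_2)'=-x^2K_1$, and using $K_2\geq K_1$, shows that the integral is at least $(x_0+1)x_0^2K_2(x_0)$. This gives Eq.~\eqref{eq:Yfi}. Dilution is negligible at these abundances. The last expression equals $0.796$, $0.217$ and $0.0237$ for $x_0=5$, $7$ and $10$.

\section{Neutron-Proton Conversion Rates}
\label{app:weak}

We follow the analytic approach of~\cite{BBF}, keeping Fermi-Dirac statistics for the incoming lepton. Neglecting the electron mass and final-state blocking overestimates the two-body rates. Their sum is at most
\begin{equation}
\overline\Lambda=2KT^5(1+e^{-y})\int_0^\infty\frac{x^2(x+y)^2}{e^x+1}\,\dd x=2KT^5(1+e^{-y})P(y),
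\end{equation}
with $P(y)=23.33+11.36\,y+1.803\,y^2$.

We set $K^{-1}=1.6887\,m_e^5\tau_n$ with $\tau_n=878.3$ s. This $K$ is 4\% larger than the value obtained from the fully corrected phase-space factor $1.755$~\cite{Pitrou}. The margin allows for the percent-level Coulomb, radiative and recoil corrections, and for heating by $e^+e^-$ annihilation. At late times $T$ is the neutrino temperature. With $H=0.677\,(T/\mathrm{MeV})^2\s^{-1}$,
\begin{equation}
\overline\Lambda/H=0.1236\,(1+e^{-y})P(y)/y^3 .
\end{equation}

We integrate this over $\dd y/y$. After two integrations by parts, the terms containing $e^{-y}$ leave a remainder $0.009\int_y^\infty e^{-u}u^{-2}\dd u\leq0.009\,e^{-y}/y^2$. The result is $\int_t^\infty\overline\Lambda\,\dd t\leq W$, with $W$ as in Eq.~\eqref{eq:W}. Neutron decay and its inverse add at most $1/\tau_n$ to $\Lambda$. They supply the prefactor $2e^{-300\s/\tau_n}=1.421$ in Eq.~\eqref{eq:Ghat}.

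For $y\leq1$ the neglected effects lower the rate by less than 10\%, so $\Lambda\geq0.9\,\overline\Lambda$. The lag of $X_\mathrm{SM}$ behind $X_\mathrm{eq}=1/(1+e^y)$ is
\[
X_\mathrm{SM}-X_\mathrm{eq}=\int^t\dd t'\,(-\dot X_\mathrm{eq})\,e^{-\int_{t'}^t\Lambda}\leq\max_{t'\leq t}\frac{-\dot X_\mathrm{eq}}{0.9\,\overline\Lambda}.
\]
The last ratio increases with time in this range. Therefore
\begin{equation}
\label{eq:Xbar}
X_\mathrm{SM}\leq\overline X=X_\mathrm{eq}+\frac{y\,X_\mathrm{eq}(1-X_\mathrm{eq})}{0.9\,\overline\Lambda/H},\qquad y\leq1 .
\end{equation}
For $y>1$ we use $\overline X=\overline X(1)=0.304$, since $X_\mathrm{SM}$ decreases. At $y=1$, $W=2.32$ and $\widehat G=0.0273$.

Finally, let $k(t)=\dd\ln\widehat G/\dd\ln t$. The function $\widehat G$ is convex in $t$ if $k^2-k+\dd k/\dd\ln t>0$. On $0.7\leq y\leq1$, $k$ falls from about 9 to $3.3$, with $|\dd k/\dd\ln t|<1.6\,k$. The expression therefore exceeds $k(k-2.6)>0$.

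\end{document}
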